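\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, bm, microtype}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\psep}{P_{\mathrm{SEP}}^{n}}
\newcommand{\tsp}{\mathrm{TSP}}
\newcommand{\sep}{\mathrm{SEP}}
\newcommand{\gap}{\mathrm{Gap}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\bm{x}}
\newcommand{\m}{\bm{m}}
\newcommand{\eps}{\varepsilon}

\title{A Computer-Free Proof of the \texorpdfstring{$4/3$}{4/3} Bound for
Traveling Salesman LP Solutions with at Most \texorpdfstring{$n+6$}{n+6}
Non-Zero Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Computer-Free Proof of the $4/3$ Bound}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The subtour relaxation of the symmetric metric Traveling Salesman Problem is
conjectured to have integrality gap $4/3$. Villa, Vercesi, Barta and
Mastrolilli confirmed this for instances on $n$ nodes that have an optimal LP
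solution with at most $n+6$ non-zero components. Their proof uses exhaustive
lists of polytope vertices and solves linear programs for 765 of them. We give
an elementary proof that needs no enumeration and no computation. From a
$3$-edge-coloring we obtain three closed walks that together cross every tight
cut at most eight times, and LP duality finishes the argument.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}

Let $K_n=(V,E)$ be the complete undirected graph on $n$ nodes, with
non-negative edge costs $\bm{c}$ that obey the triangle inequality. In the
\emph{Traveling Salesman Problem} (TSP) one looks for a cheapest Hamiltonian
tour, whose cost we write as $\tsp(\bm{c})$. The \emph{Subtour Elimination
Problem} (SEP), introduced by Dantzig, Fulkerson and Johnson~\cite{DFJ}, is the
relaxation $\sep(\bm{c}):=\min\{\bm{c}\x \mid \x\in\psep\}$, where
$$
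\psep:=\big\{\x\in\R^E_{\ge0} \ \big|\ x(\delta(v))=2\ \ \forall v\in V,\quad
x(\delta(S))\ge2\ \ \forall\, \emptyset\ne S\subsetneq V\big\}.
$$
Here $\delta(S)$ is the set of edges leaving $S$, and $x(F):=\sum_{e\in F}x_e$.
The bounds $x_e\le1$ follow from these constraints. The edges with $x_e>0$ form
the \emph{support graph} $G_{\x}=(V,E_{\x})$. The integrality gap of a vertex
$\x$ of $\psep$ is
$$
\gap(\x):=\sup\left\{\frac{\tsp(\bm{c})}{\sep(\bm{c})}\ \Big|\
\bm{c}\text{ metric},\ \x\text{ optimal for }\sep(\bm{c})\right\}.
$$

The $4/3$-conjecture, recorded by Goemans~\cite{Goe}, states that
$\gap(\x)\le4/3$ for every vertex. Wolsey~\cite{Wol} proved the bound $3/2$,
and Karlin, Klein and Oveis Gharan~\cite{KKO} lowered it by a tiny constant.
Benoit and Boyd~\cite{BB} and Boyd and Elliott-Magwood~\cite{BE} verified the
conjecture for $n\le12$ by listing all vertices. It is also known for several
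classes of half-integral solutions: the triangle points of Boyd and
Carr~\cite{BC}, the cycle-cut points of Jin, Klein and Williamson~\cite{JKW},
and the points with a short trail decomposition of Bhattacharjee~\cite{Bha}.
M\"omke and Svensson~\cite{MS} proved it for the shortest-path metrics of
unweighted subcubic graphs.

Villa, Vercesi, Barta and Mastrolilli~\cite{VVBM6} proved the conjecture for all
vertices with $|E_{\x}|\le n+6$, half-integral or not. They reduce this infinite
class to 765 \emph{ancestors}, extracted from the lists of~\cite{BB,BE}. For
each ancestor they solve a linear program over closed walks, and they repeat the
computation on subdivided copies when the first bound is too weak. The same
authors later reached $n+8$, again with computer verification~\cite{VVBM8}. We
know of no earlier proof of the $n+6$ theorem that can be checked by hand.

\paragraph{Contribution and outlook.}
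We give such a proof. It has three steps.
\begin{enumerate}
\item By duality, it suffices to find three closed spanning walks that together
cross each tight cut at most eight times. In particular, the fractional values
of $\x$ need not be matched edge by edge.
\item Three such walks come from a $3$-edge-coloring. What is needed is a way to
delete some fractional edges and double others, so that tight cuts have at most
four edges and the graph decomposes along $3$-edge cuts into very small pieces.
\item A rank count shows that the tree of tight cuts of $\x$ is nearly binary
and that its leaves have small degree. Around a center of this tree, the edges
to delete and to double can be named directly.
\end{enumerate}
We prove the main theorem of~\cite{VVBM6} exactly as stated there. We do not
recover the extension to $n+8$. Nor do we bound the auxiliary quantity $\gap^+$
of~\cite{VVBM6}, in which $\x$ need not be optimal for $\bm{c}$.

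Several ingredients are borrowed. Charging a tour to the dual variables of tight
cuts is done by Svensson, Tarnawski and V\'egh~\cite{STV} and by Klein and
Taziki~\cite{KT}. Letting a perfect matching of a cubic graph decide which edges
are doubled or dropped goes back to~\cite{BC,MS}. Splitting nodes of degree four
to obtain the cubic graph appears in~\cite{BC,Bha}. Gluing along $3$-edge cuts
is classical~\cite{CNP}. Our treatment of pairs of parallel edges is a
three-walk analogue of the top-down construction of~\cite{JKW}. The rank count
refines the proof that $|E_{\x}|\le2n-3$~\cite{CFN,BP}. The new part is the
selection of edges in Sections~\ref{sec:assemble} and~\ref{sec:result}, together
with the class of graphs for which it is designed.

\paragraph{Outline.}
Section~\ref{sec:background} fixes notation and states the results we quote.
Section~\ref{sec:tight} describes the tight sets of a vertex with few edges.
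Section~\ref{sec:restate} turns the bound on $\gap$ into a question about small
multigraphs. Section~\ref{sec:assemble} treats the branches around the center,
and Section~\ref{sec:result} joins them and proves the theorem.
Section~\ref{sec:conclusion} concludes. The lemmas are proved in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background material} \label{sec:background}

\subsection{Preliminaries from graph theory}

Graphs have \emph{nodes} and polytopes have \emph{vertices}. The \emph{surplus}
of a multigraph is its number of edges minus its number of nodes, that is,
$\frac12\sum_v(\deg v-2)$. A \emph{$3$-cut} is a cut with exactly three edges.
We write $\bar S$ for the complement of $S$. Two sets $S,T$ \emph{cross} if
their four \emph{corners} $S\cap T$, $S\cap\bar T$, $\bar S\cap T$ and
$\bar S\cap\bar T$ are all non-empty.

\begin{definition}[Walk]
A \emph{walk} on $G_{\x}$ is a vector $\bm{w}$ of non-negative integer edge
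multiplicities that describes a connected spanning multigraph with all degrees
even.
\end{definition}

A walk crosses every cut at least twice. Shortcutting an Euler tour shows that
$\tsp(\bm{c})\le\bm{c}\bm{w}$.

\begin{theorem}[\cite{Pet}] \label{thm:petersen}
Every bridgeless cubic multigraph has a perfect matching.
\end{theorem}

\subsection{Preliminaries from the literature on the integrality gap}

An edge is a \emph{$1$-edge} if $x_e=1$, and is \emph{fractional} if $0<x_e<1$.
If $\x$ is not a tour, its $1$-edges form node-disjoint maximal paths, called
\emph{$1$-paths}.

\begin{theorem}[\cite{BB}] \label{thm:three}
A vertex of $\psep$ that is not a tour has at least three $1$-paths.
\end{theorem}

\begin{theorem}[Parsimonious property, \cite{GB}] \label{thm:pars}
For metric $\bm{c}$, the value $\sep(\bm{c})$ does not change when the degree
equations are removed from the description of $\psep$.
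\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tight sets of vertices with few edges} \label{sec:tight}

From now on, $\x$ is a vertex that is not a tour, and $|E_{\x}|=n+k$ with
$k\le6$. The \emph{value} of an edge set $F$ is $x(F)$. A set $S$ is
\emph{tight} if $x(\delta(S))=2$. For disjoint $A,B$, let $x(A,B)$ be the value
of the edges between them. The identity
$x(\delta(A\cup B))=x(\delta(A))+x(\delta(B))-2x(A,B)$ gives two facts.
\begin{itemize}
\item[(T1)] If a tight set is split into non-empty parts $A$ and $B$, then
$x(A,B)\ge1$.
\item[(T2)] If $A,B$ are disjoint tight sets with $A\cup B\ne V$, then
$x(A,B)\le1$, with equality exactly when $A\cup B$ is tight.
\end{itemize}

\begin{definition}[Bead]
A \emph{bead} is a $1$-path, or a node that meets no $1$-edge. Let $Q$ be the
multigraph obtained from $G_{\x}$ by contracting every bead. A bead of degree
three in $Q$ is a \emph{triad}.
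\end{definition}

By (T2), applied along the path, every bead is tight and contains no fractional
edge. So $Q$ is loopless, its edges are the fractional edges, and its surplus is
$k$. It has at least three nodes by Theorem~\ref{thm:three}. All its edges have
value below $1$. Hence $Q$ is $3$-edge-connected, and by (T1) every tight set of
two or more beads induces a $2$-edge-connected subgraph of $Q$. The fractional
edges at an end of a $1$-path have total value $1$, so there are at least two of
them. In particular, a triad is a single node.

We identify a set of beads with the nodes it covers, and we let $d(S)$ be the
number of edges of $Q$ that leave it. Fix a maximal family $\cL$ of pairwise
non-crossing tight sets of beads. It contains every bead and is closed under
complement. As usual~\cite{EG}, we represent $\cL$ by a tree. Its leaves are the
beads, and its edges correspond to the pairs $\{S,\bar S\}$ in $\cL$. We call
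its internal nodes \emph{junctions}. A junction of degree $s\ge3$ divides the
beads into $s$ tight \emph{branches}. The edges of $Q$ between two of these
branches form a \emph{bundle}.

\begin{lemma} \label{lem:junction}
At a junction of degree $3$, every bundle has value $1$ and at least two edges.
At a junction of degree at least $4$, no union of two branches is tight, every
bundle has value below $1$, and every branch meets at least three non-empty
bundles. Thus a branch with $d=3$ occurs only at a junction of degree at least
$4$, and its edges go to three different branches.
\end{lemma}

Let $\cL^+$ consist of $\cL$ and all subpaths of beads, including the single
nodes. This family controls all tight sets of $G_{\x}$.

\begin{lemma} \label{lem:uncross}
Let $\bm{z}\in\R^{E_{\x}}$.
\begin{itemize}
\item[(a)] If $z(\delta(S))=0$ for all $S\in\cL^+$, the same holds for all tight
$S$.
\item[(b)] If $\bm{z}$ is integral and $3\le z(\delta(S))\le4$ for all
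$S\in\cL^+$, then $z(\delta(S))\le4$ for all tight $S$.
\end{itemize}
\end{lemma}

\begin{definition}[Excess, size]
The \emph{excess} of a junction of degree $s$ is $s-3$. The excess of a bead $B$
is $d(B)-4$ if $B$ is a $1$-path, and $d(B)-3$ if it is a single node. For
$S\in\cL$, let $\eps(S)$ be the total excess of the beads and junctions on the
$S$-side of the corresponding tree edge. The \emph{size} of $S$ is
\begin{equation} \label{eq:size}
\omega(S):=\sum_{B\in S}\big(d(B)-2\big)=d(S)+2\gamma(S)-2,
\end{equation}
where $\gamma(S)$ is the number of edges of $Q[S]$, minus its number of beads,
plus one.
\end{definition}

All excesses are non-negative, and $\omega(S)+\omega(\bar S)=2k\le12$. Also,
$\gamma(S)=0$ only if $S$ is a single bead. The next lemma is the main use of
the hypothesis that $\x$ is a vertex.

\begin{lemma} \label{lem:center}
The total excess of all beads and junctions is at most $k-3\le3$. Moreover,
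there is a junction, the \emph{center}, each of whose branches $S$ satisfies
either $\omega(S)\le5$, or $\omega(S)=\omega(\bar S)=6$ and $\eps(S)\le1$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Restating the \texorpdfstring{$\gap$}{Gap} problem} \label{sec:restate}

We first describe the multigraphs from which three walks can be read off.

\begin{definition}[Frame]
A \emph{frame} is a loopless $3$-edge-connected multigraph with at least two
nodes and maximum degree at most $4$. A \emph{$3$-sum} of two frames is formed
by deleting a node of degree $3$ from each and joining the loose edges in pairs.
The \emph{good} frames are generated by three rules.
\begin{itemize}
\item[(G1)] A frame of surplus at most $3$ is good.
\item[(G2)] If $R$ is a frame and $R-e$ is a good frame, then $R$ is good.
\item[(G3)] A $3$-sum of two good frames is good.
\end{itemize}
\end{definition}

To \emph{expand} a node of degree $4$ is to replace it by two nodes joined by
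two parallel edges, each of which inherits two of the four old edges.

\begin{lemma} \label{lem:good}
(a) A $3$-sum of frames is a frame. (b) Every frame with at most five nodes is
good. (c) Expanding a node of a good frame gives a good frame.
\end{lemma}

\begin{lemma} \label{lem:color}
Let $R$ be a good frame, and divide the edges at each node of degree $4$ into
two pairs in any way. Then some edges of $R$ can be colored $1,2,3$ so that the
following hold.
\begin{itemize}
\item[(C1)] Each node meets either exactly three colored edges, of three
different colors, or four colored edges, its two pairs showing the same two
distinct colors.
\item[(C2)] For each $i$, the colored edges whose color is not $i$ form a
connected spanning subgraph $F_i$.
\end{itemize}
\end{lemma}

By (C1), all degrees in $F_i$ are even. Now let $\m\in\{0,1,2\}^{E_{\x}}$ be
equal to $2$ on all $1$-edges. Let $R(\m)$ arise from $G_{\x}$ by deleting the
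edges with $m_e=0$ and contracting those with $m_e=2$. Call $\m$ \emph{light} if
$m(\delta(S))\le4$ whenever $S$ is a single node or a member of $\cL$.

\begin{proposition} \label{prop:walks}
If $\m$ is light and $R(\m)$ is a good frame, then $\gap(\x)\le4/3$.
\end{proposition}

\begin{proof}
We have $m(\delta(v))\le4$ at every node, and $R(\m)$ is connected with at least
two nodes. So each node of $R(\m)$ is a single node of $G_{\x}$ or a path of
edges with $m_e=2$. Edges with $m_e=1$ meet such a path only at its ends, at
most two at each end. Apply Lemma~\ref{lem:color}, pairing the edges at a path
of degree $4$ according to its ends.

Define $\bm{w}_i$ as follows. Use each edge of $F_i$ once. The two ends of a
path meet numbers of edges of $F_i$ that have the same parity. Use the path once
if this parity is odd and twice if it is even. By (C2), $\bm{w}_i$ is a walk.

Each path is used twice for exactly one $i$. Indeed, by (C1), one of its ends
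meets either a single colored edge or two edges of different colors, and in both
cases exactly one $F_i$ is even there. Each colored edge lies in two of the
$F_i$. Therefore
$$
\bm{w}_1+\bm{w}_2+\bm{w}_3\le2\m .
$$
Each walk crosses each cut at least twice, so $m(\delta(S))\ge3$ for every cut.
A subpath $S$ of a bead with $j$ nodes has $m(\delta(S))\le4j-4(j-1)=4$.
Lemma~\ref{lem:uncross}(b) now gives $m(\delta(S))\le4$ for every tight $S$.

Let $\bm{c}$ be a metric for which $\x$ is optimal. By Theorem~\ref{thm:pars},
$\x$ is also optimal for the LP that has only the cut constraints and
non-negativity. Complementary slackness gives numbers $y_S\ge0$, indexed by the
tight sets, with
$$
\sep(\bm{c})=2\sum_S y_S
\qquad\text{and}\qquad
c_e=\sum_{S:\,e\in\delta(S)}y_S\quad\text{for all }e\in E_{\x}.
$$
Consequently,
$$
3\,\tsp(\bm{c})\le\sum_{i=1}^3\bm{c}\bm{w}_i\le2\,\bm{c}\m
=2\sum_S y_S\,m(\delta(S))\le8\sum_S y_S=4\,\sep(\bm{c}).
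$$
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Assembling a good frame} \label{sec:assemble}

We construct $\m$ one branch at a time. The next definition records which edges
may be kept on the boundary of a branch.

\begin{definition}[Accepted set] \label{def:accept}
Let $S$ be a set of beads, and let $A\subseteq\delta(S)$ with $|A|\in\{3,4\}$.
Put $m_e=1$ on $A$ and $m_e=0$ on the rest of $\delta(S)$. We say that $S$
\emph{accepts} $A$ if $\m$ extends to the support edges inside $S$, with
$m_e\in\{1,2\}$ and with $m_e=2$ on the $1$-edges, so that the following hold.
\begin{itemize}
\item[(A1)] $m(\delta(T))\le4$ whenever $T\subseteq S$ is a single node or a
member of $\cL$.
\item[(A2)] Shrinking $\bar S$ to a \emph{root}, deleting the edges with $m_e=0$
and contracting those with $m_e=2$ gives a frame $R_S$. This frame has surplus
at most $|A|$, and it is $4$-regular if $|A|=4$.
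\end{itemize}
\end{definition}

A single bead accepts any three or four of its edges, provided that, for a
$1$-path, at most two lie at each end. If $S$ accepts four edges, then it
accepts any three of them. This is because a $4$-regular frame has only even
cuts, so it remains a frame when an edge is deleted.

\begin{lemma} \label{lem:assemble}
Partition the beads so that, for each $T\in\cL$, either $T$ or $\bar T$ lies in
a single part. Let $R_0$ be a good frame whose nodes are the parts and whose
edges are edges of $Q$. If each part accepts its edges in $R_0$, then
$\gap(\x)\le4/3$.
\end{lemma}

By~\eqref{eq:size} and Lemma~\ref{lem:center}, a branch of the center has
$\gamma\le2$, and it is a single bead or a cycle of beads when $d\ge5$. This
leads to the following description.

\begin{lemma} \label{lem:branch}
Let $S$ be a branch of the center.
\begin{itemize}
\item[(a)] If $d(S)\le4$, then $S$ accepts $\delta(S)$.
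\item[(b)] If $d(S)=5$, then $\eps(S)\ge1$, and there are two \emph{spare} edges
$e,f\in\delta(S)$ with $x_e+x_f<1$ such that $S$ accepts both $\delta(S)-e$ and
$\delta(S)-f$.
\item[(c)] If $d(S)\ge6$, then either $S$ is a single bead, or some three edges
of $\delta(S)$ are accepted by both $S$ and $\bar S$.
\end{itemize}
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main result} \label{sec:result}

\begin{theorem} \label{thm:main}
Every vertex $\x$ of $\psep$ with at most $n+6$ non-zero components satisfies
$\gap(\x)\le4/3$.
\end{theorem}

\begin{proof}
The claim is trivial for a tour, so let $\x$ be as in Section~\ref{sec:tight}.
We find a frame $R_0$ for Lemma~\ref{lem:assemble}. If the second alternative of
Lemma~\ref{lem:branch}(c) occurs for some branch $S$, take the parts $S,\bar S$
and the three edges that both accept.

Otherwise, every branch $S$ of the center has $\eps(S)\ge d(S)-4$. Let $s$ be
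the number of branches, and call a branch \emph{wide} if $d(S)\ge5$.
Lemma~\ref{lem:center} gives
\begin{equation} \label{eq:budget}
(s-3)+\sum_{S\text{ wide}}\big(d(S)-4\big)\ \le\ (s-3)+\sum_S\eps(S)\ \le\ 3 .
\end{equation}
So $s\le6$. Let $P$ be the $3$-edge-connected multigraph obtained from $Q$ by
shrinking each branch. We use Lemma~\ref{lem:junction} throughout.

Suppose that $s\le5$ and no branch has $d\ge6$. Then it suffices to delete one
spare edge of each wide branch so that $P$ stays $3$-edge-connected. The result
is a good frame by Lemma~\ref{lem:good}(b), and each branch accepts its
remaining edges by Lemma~\ref{lem:branch}. In particular, we may assume that a
wide branch exists when $s\le5$.

\smallskip\noindent\emph{Case $s=3$.}
Each bundle has at least two edges. Each further edge adds $2$ to the left side
of~\eqref{eq:budget}, so the bundles have $3$, $2$ and $2$ edges. The spare
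edges of a wide branch have total value below $1$, so they do not form its
two-edge bundle. Hence each of the two wide branches has a spare edge in the
three-edge bundle. Deleting these leaves bundles with at least $1$, $2$ and $2$
edges, which is $3$-edge-connected.

\smallskip\noindent\emph{Case $s=4$.}
All six bundles are non-empty. Each has value below $1$, so any two at the same
branch have total value above $1$.

Suppose some branch has $d=6$. Then it is a single bead and the only wide
branch. Take one edge from each bundle to get $R_0=K_4$, which is good by (G1).
If the bead is a $1$-path, each of its ends has value $1$ and so meets at least
two bundles. We can therefore choose the edges so that both ends are used. Then
every branch accepts its three edges.

Otherwise there are one or two wide branches, each with $d=5$. The two spare
edges of such a branch cannot be two whole bundles, so one of them has a
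parallel edge in $P$. Delete one such spare edge for each wide branch. A bundle
can vanish only if it consists of two deleted edges. It then joins the two wide
branches, which keep three edges each. So all degrees remain at least $3$. Each
cut with two branches on either side keeps at least three of its four bundles.
Thus $P$ stays $3$-edge-connected.

\smallskip\noindent\emph{Case $s=5$.}
By~\eqref{eq:budget}, there is exactly one wide branch, it has $d=5$, and the
other branches have excess $0$. A branch with $d=3$ is then a triad, since
otherwise its side of the tree would contain a junction of degree at least $4$.
Every branch has at least three neighbors in $P$, so any two branches send at
least four edges to the other three. Hence the only $3$-cuts of $P$ are those
around triads. If some spare edge does not end in one of these triads, delete
it.

Otherwise the two spare edges end in two different triads. The number of
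odd-degree nodes of $P$ is even, so at least three branches are triads. Let $e$
be a spare edge, ending in the triad $u$. As $u$ has three neighbors and at most
two branches are not triads, $u$ is adjacent to a triad $u'$. Delete $e$, and
merge $u$ and $u'$ into one part. With $m_{uu'}=2$, this part accepts its three
remaining edges. The only $3$-cut through $e$ was $\delta(u)$, which is no
longer a cut. So we obtain a frame $R_0$ on four nodes, and it is good.

\smallskip\noindent\emph{Case $s=6$.}
No branch is wide. Let $H$ be the simple graph underlying $P$. Its degrees are
$3$ or $4$, so its complement $\bar H$ has degrees $1$ or $2$. In particular,
$\bar H$ has no $5$-cycle.

Suppose $\bar H$ has a $4$-cycle. Let $U$ and $U'$ be its two pairs of opposite
nodes, and let $a,b$ be the other two nodes. Then $P$ has no edge between $U$
and $U'$, and none between $a$ and $b$. So
$x(\delta(U))+x(\delta(U'))=x(\delta(a))+x(\delta(b))=4$. This makes $U$ a tight
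union of two branches, which is impossible.

Thus $\bar H$ is contained in a $6$-cycle or in two disjoint triangles.
Accordingly, $H$ contains a spanning prism or $K_{3,3}$. Both are frames of
surplus $3$, and every branch accepts its three edges.
\qed
\end{proof}

The bound also holds when an optimal solution with at most $n+6$ non-zero
components is not a vertex. Such a solution is a convex combination of optimal
vertices whose supports lie within its own.

\begin{example}
The vertex in Fig.~1 of~\cite{VVBM6} has four $1$-paths, with ends $ab$, $cd$,
$eh$ and $fg$. The edges $ad,cg,ef$ have value $2/3$, and $ah,bc,be,bf,dh,gh$
have value $1/3$. We may take the center with branches $ab$, $cd$ and
$\{eh,fg\}$, and delete the spare edges $be$ and $ah$. One coloring then gives
these three walks:
\begin{itemize}
\item the cycle $abcgfehd$, with the path $cd$ added twice;
\item the cycle $bcdhgf$, with the paths $ab$ and $eh$ added twice;
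\item the cycle $abfehgcd$, with the path $fg$ added twice.
\end{itemize}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion} \label{sec:conclusion}

For a vertex with at most $n+6$ support edges, we have built three walks that do
not depend on the costs. The cheapest of them is within $4/3$ of the LP value
whenever the vertex is optimal. The lengths of the $1$-paths play no role in the
construction.

The number six enters only through Lemma~\ref{lem:center}, which limits the
total excess to three and the size of a branch to six.
Proposition~\ref{prop:walks} holds for any number of support edges. A proof by
hand of the $n+8$ result of~\cite{VVBM8} along these lines would have to handle
larger branches and centers of degree up to eight. We leave this open.

%%%%%%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Auxiliary proofs}

\subsection{Proofs of the lemmas on tight sets}

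\begin{proof}[of Lemma~\ref{lem:junction}]
With three branches, the union of any two is tight, so (T2) gives every bundle
value $1$. With more branches, a union of two crosses no member of $\cL$ and is
not in $\cL$. By maximality it is not tight, so its bundle has value below $1$
by (T2). The other claims follow because each edge has value below $1$ and the
bundles at a branch have total value $2$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:uncross}]
We use induction on the number of members of $\cL$ that the tight set $S$
crosses. Suppose there are none. If $S$ is a union of beads, then $S\in\cL$ by
maximality. Otherwise $S$ splits a bead without crossing it, so $S$ or $\bar S$
lies inside that bead and is a subpath by (T1). In both cases the hypothesis
applies.

Now let $S$ cross $T\in\cL$. Write $A=S\cap T$, $B=S\cap\bar T$,
$C=\bar S\cap\bar T$ and $D=\bar S\cap T$. We have
$$
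4=x(\delta(S))+x(\delta(T))=x(\delta(A))+x(\delta(C))+2x(B,D),
$$
and the same holds with the roles of $A,C$ and $B,D$ exchanged. So all four
corners are tight, and no support edge joins opposite corners. Hence
\begin{equation} \label{eq:corners}
z(\delta(S))+z(\delta(T))=z(\delta(A))+z(\delta(C))=z(\delta(B))+z(\delta(D)).
\end{equation}

Each corner crosses fewer members of $\cL$ than $S$ does. To see this, let
$T'\in\cL$ cross $A$, say. Both $T'$ and its complement meet $T$, so one of
them, say $T'$, lies in $T$. Then $T'$ meets $A$ and $D$, while its complement
meets $A$ and $C$. So $T'$ crosses $S$. On the other hand, $T$ crosses $S$ but
no corner.

The induction hypothesis thus applies to the corners, and (a) follows
from~\eqref{eq:corners}. For (b), suppose that $z(\delta(S))\ge5$. Since
$z(\delta(T))\ge3$, equation~\eqref{eq:corners} forces $z(\delta(S))=5$ and
$z(\delta(A))=z(\delta(B))=4$. But then $z(\delta(S))=8-2z(A,B)$ is even, a
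contradiction.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:center}]
Let there be $q$ beads, of which $p$ are $1$-paths, and let $J$ be the total
excess of the junctions. The tree has $2q-3-J$ edges. Consider a vector $\bm{z}$
supported on the $q+k$ fractional edges. Impose $z(\delta(S))=0$ for each tree
edge $\{S,\bar S\}$, and $z(\delta(v))=0$ for one end $v$ of each $1$-path.

These equations force $z(\delta(v'))=0$ at the other end $v'$ as well. So
$z(\delta(S))=0$ on $\cL^+$, and by Lemma~\ref{lem:uncross}(a) on all tight
sets. Then $\x\pm t\bm{z}\in\psep$ for small $t>0$, and $\bm{z}=\bm{0}$ because
$\x$ is a vertex. Comparing the numbers of unknowns and equations gives
$q+k\le2q-3-J+p$. The beads have total excess $2(q+k)-3q-p=2k-q-p$. So the total
excess is at most $(q+p-k-3)+(2k-q-p)=k-3$.

Orient each tree edge toward the side of larger size. Break ties toward the side
of larger excess, and then arbitrarily. Some node of the tree has all its edges
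pointing toward it. It is not a bead $B$, since $d(B)-2\ge k$ would give $B$
excess at least $k-2$. So it is a junction, and its branches satisfy
$\omega(S)\le k\le6$. If $\omega(S)=6$, then $\omega(\bar S)=6$ and
$\eps(S)\le\eps(\bar S)$, whence $\eps(S)\le1$.
\qed
\end{proof}

\subsection{Proofs of the lemmas on frames}

\begin{proof}[of Lemma~\ref{lem:good}]
(a) Let $U$ be the set of nodes that come from the first summand. A cut
$\delta(X)$ with $X$ not crossing $U$ is a cut of a summand. If $X$ crosses $U$,
then $|\delta(X)|\ge|\delta(X\cap U)|+|\delta(X\cup U)|-|\delta(U)|\ge3$.

For (b) and (c) we use the following observation.

\smallskip
$(*)$ \emph{If an edge $e$ of a frame $R$ joins two nodes of degree $4$, then
$R$ arises by adding an edge or by a $3$-sum from frames with smaller surplus
and no more nodes.}
\smallskip

Indeed, either $R-e$ is a frame, or $e$ lies in a $3$-cut. In the second case
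both sides of the cut have at least two nodes. Shrinking one side or the other
gives two frames whose $3$-sum is $R$. Each has at least three nodes, hence
surplus at least $2$, and the two surpluses add up to that of $R$ plus one.

(b) We use induction on the surplus, starting from (G1). If the surplus is at
least $4$, then $\sum_v(\deg v-2)\ge8$. So there are at least three nodes of
degree $4$ and at most two of degree $3$. Since $3\cdot4>2\cdot3$, two nodes of
degree $4$ are adjacent, and $(*)$ applies.

(c) Let $R$ arise from the good frame $R'$ by expanding $z$ into $u$ and $v$. A
cut that separates $u$ from $v$ contains the two parallel edges. It also
contains a third edge, since otherwise moving $v$ across would give a cut of
$R'$ with two edges. So $R$ is a frame. We now use induction on the derivation
of $R'$.
\begin{itemize}
\item If $R'$ has surplus at most $3$, then $R$ has surplus at most $4$. Apply
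$(*)$ to an edge $uv$, and then (G1).
\item If $R'$ is a $3$-sum of good frames, expand $z$ in the summand that
contains it.
\item Suppose $R'-e$ is good. If $e$ does not meet $z$, then $R-e$ is good by
induction. If it does, then $R-e$ is a $3$-sum of $R'-e$ and a frame with three
nodes and five edges, so it is good again. Now apply (G2). \qed
\end{itemize}
\end{proof}

\begin{proof}[of Lemma~\ref{lem:color}]
We use induction on the derivation of $R$.

\smallskip\noindent\emph{Rule (G1).}
Split each node of degree $4$ into two nodes, one for each pair, and join them
by a new edge. This gives a loopless cubic multigraph $C$ on at most six nodes.
It is bridgeless, because an old edge as a bridge would be a bridge of $R$, and
a new edge as a bridge would make one of its pairs a cut of $R$.

Take a perfect matching of $C$ by Theorem~\ref{thm:petersen}. If the remaining
cycles are all even, we get a proper $3$-edge-coloring. Otherwise they are two
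triangles. Then $C$, having no bridge, is the prism, which is also
$3$-edge-colorable. The colors of the old edges satisfy (C1).

If $F_i$ were disconnected, some cut of $R$ would have only edges of color $i$.
In $C$ this cut is a matching with at least three edges, so each side has
exactly three nodes. But another color class is a perfect matching that avoids
the cut, which is impossible. So (C2) holds.

\smallskip\noindent\emph{Rule (G2).}
Color $R-e$ and leave $e$ uncolored.

\smallskip\noindent\emph{Rule (G3).}
Color both summands. In each of them, the three edges to be joined have
different colors, so we can permute the colors to make them agree. Then (C1)
holds. In each summand, $F_i$ is connected with even degrees, and the deleted
node has degree $2$ in it. So $F_i$ stays connected when that node is deleted.
The two resulting pieces are joined by two edges, which gives (C2).
\qed
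\end{proof}

\begin{proof}[of Lemma~\ref{lem:assemble}]
Between the parts, put $m_e=1$ on the edges of $R_0$ and $m_e=0$ elsewhere.
Inside each part, use the extension from Definition~\ref{def:accept}. By (A1),
$\m$ is light. The multigraph $R(\m)$ arises from $R_0$ by replacing, one at a
time, each node $S$ by $R_S$ without its root. We check that each step preserves
goodness.

If $S$ has degree $3$, the step is a $3$-sum with a frame of surplus at most
$3$. If $S$ has degree $4$, then $R_S$ is $4$-regular with at most three nodes
besides the root. With one such node, nothing changes. Two such nodes are joined
by two edges, so the step is an expansion. Three such nodes span four edges, so
two of them are joined by parallel edges, and by exactly two since $R_S$ is a
frame. The step then consists of two expansions.

By Lemma~\ref{lem:good}, $R(\m)$ is good, and Proposition~\ref{prop:walks}
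applies.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:branch}}

We begin with a construction for any $S\in\cL$ with $\gamma(S)=1$ and
$d(S)\ge4$. Since $Q[S]$ is $2$-edge-connected, it is a cycle of $j\ge2$ beads.
We call the edges of $\delta(S)$ \emph{outer} edges. The following facts hold.
\begin{itemize}
\item The cycle has value $j-1$. So any two cycle edges have total value at
least $1$, and more than $1$ if $j\ge3$. For $j\ge3$, the two cycle edges at a
$1$-path therefore meet different ends, and each end has an outer edge.
\item A proper subset of $S$ with two or more beads induces a forest, so it is
not tight. Hence the beads of $S$, together with $\bar S$, are the branches of a
junction of degree $j+1$. Its excess is $j-2$, and if $j=2$ neither bead is a
triad.
\end{itemize}

Choose two cycle edges $g,g'$ that cut the cycle into two \emph{arcs}, each of
which has at least two beads or is a single bead of degree at least $4$. This is
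clearly possible for $j\ge4$ and for $j=2$. For $j=3$ it is possible because
some bead has two or more outer edges. Put $m_g=m_{g'}=1$, and $m_e=2$ on the
other cycle edges. Then keep two outer edges on each arc, as follows.
\begin{itemize}
\item An arc with at least two beads forms a path in $G_{\x}$ whose ends meet
$g$ and $g'$. Keep one outer edge at each end of this path.
\item If the arc is a single node, keep any two outer edges. If it is a single
$1$-path, keep outer edges so that each end has exactly two edges, counting $g$
and $g'$.
\end{itemize}
Every node and every bead of $S$ now has $m(\delta(\cdot))\le4$, and $R_S$ is a
triangle with two parallel edges on each side. So \emph{$S$ accepts the four
kept edges}. We call this the \emph{two-arc construction}.

Now let $S$ be a branch of the center.

\begin{proof}[of part (a)]
A single bead of degree $3$ or $4$ accepts all its edges. For $d(S)=4$ and
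$\gamma(S)=1$, use the two-arc construction. By~\eqref{eq:size}, two cases
remain.

\smallskip\noindent\emph{Case $d(S)=3$, with $S$ not a bead.}
Here $\omega(S)\le5$. By Lemma~\ref{lem:junction}, the junction that has
$\bar S$ as a branch divides $S$ into at least three branches. Suppose some
$T\in\cL$ inside $S$ has $d(T)\ge5$, so that $\omega(T)\ge3$. Then these
branches must be $T$ and two triads. Each of the two triads and $\bar S$ sends
exactly one edge to $T$, so $d(T)=3$, a contradiction.

Hence $m_e=1$ on all fractional edges satisfies (A1). Then $R_S$ is a
contraction of $Q$ with maximum degree at most $4$ and surplus
$(\omega(S)+1)/2\le3$, which gives (A2).

\smallskip\noindent\emph{Case $d(S)=4$ and $\gamma(S)=2$.}
Here $\omega(S)=6$, so $\eps(S)\le1$. The number of odd-degree beads in $S$ is
even. If all junctions on the $S$-side have degree $3$, then $S$ has no triad.
It has at most one bead of degree $5$ and none of higher degree, so by parity
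all its beads have degree $4$.

Otherwise, exactly one junction on the $S$-side has degree $4$, the others have
degree $3$, and all beads of $S$ have degree at most $4$. The triads of $S$ are
branches of that junction, so there are at most three, and hence zero or two. If
there are two, they are joined by exactly one edge, and we put $m_e=2$ on it.

In either situation, put $m_e=1$ on all other fractional edges. Then $R_S$ is a
$4$-regular contraction of $Q$ with surplus $(6+2)/2=4$, and (A1) holds for
nodes, for beads and for $S$. Any other $T\in\cL$ inside $S$ contains an even
number of triads and has $\gamma(T)\ge1$. So $m(\delta(T))=d(T)$ is even, and
$d(T)\le\omega(T)<6$. This gives (A1) for $T$.
\qed
\end{proof}

\begin{proof}[of part (b)]
Suppose $S$ is a bead, so that $\eps(S)\ge1$. If it is a single node, take its
two edges of least value as the spare edges. If it is a $1$-path, one end has
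three edges, of total value $1$. Take any two of them.

Otherwise $\gamma(S)=1$. We have $\eps(S)\ge1$, because either $j\ge3$, or $j=2$
and one bead has degree $5$. The two-arc construction drops exactly one outer
edge. We exhibit two choices for it, according to the numbers of outer edges of
the beads.
\begin{itemize}
\item \emph{$(3,2)$ or $(3,1,1)$.} Let the bead with three outer edges be an
arc. If it is a single node, these edges have total value at most $1$, and any
of them can be dropped. If it is a $1$-path, one end has three edges of total
value $1$. At most one of them is a cycle edge, so two are outer edges, and
either can be dropped. In both cases the two edges have total value below $1$.
\item \emph{$(2,1,1,1)$, or $(2,2,1)$ with a single node of degree $4$.} Let $B$
be the bead of degree $4$ in the first case, and that node in the second. Form
an arc from $B$ and an adjacent triad. We can drop either outer edge of $B$,
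choosing the triad on the corresponding side if $B$ is a $1$-path. These two
edges have total value below $1$, since the cycle edges at $B$ have total value
above $1$.
\item \emph{$(2,2,1)$ with two $1$-paths.} Let $h,h'$ be the cycle edges at the
triad. Joining the triad to one $1$-path or the other drops an edge of value
$1-x_h$ or $1-x_{h'}$. These values add up to less than $1$.
\item \emph{$(1,1,1,1,1)$.} Any outer edge can be dropped, by making its bead
the middle of an arc of three. The two of least value add up to at most $4/5$.
\qed
\end{itemize}
\end{proof}

\begin{proof}[of part (c)]
Suppose $S$ is not a bead. By~\eqref{eq:size} and Lemma~\ref{lem:center}, we
have $d(S)=6$, $\gamma(S)=\gamma(\bar S)=1$ and $\eps(S)\le1$. If $j=2$, the two
beads would have degree sum $10$ and hence total excess at least $2$. So $j=3$,
all three beads have excess $0$, and they are $1$-paths of degree $4$.

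Each of the six ends meets one cycle edge and one outer edge. The three cycle
edges therefore divide $\delta(S)$ into three pairs. Taking two of the beads as
an arc drops the pair at the cycle edge between them. So $S$ accepts any three
edges that avoid one of the pairs.

By the two-arc construction, $\bar S$ accepts some four edges. Two of these
belong to the same pair. Together with any third of the four, they form a triple
that avoids one of the pairs. Both $S$ and $\bar S$ accept this triple.
\qed
\end{proof}

\end{document}
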